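\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\fN}{\mathfrak N}
\newcommand{\tN}{\widetilde{\mathfrak N}}
\newcommand{\fX}{\mathfrak X}
\newcommand{\V}{\mathbb V}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sch}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[Lusztig--Vogan bijections for the symplectic group]{The exotic and ordinary Lusztig--Vogan bijections for the symplectic group}
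\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=Sp_{2n}$, and let $\fN$ be Kato's exotic nilpotent cone. Over $\C$, Nandakumar used perverse coherent sheaves to construct a bijection between the dominant weights of $G$ and the irreducible equivariant vector bundles on the orbits in $\fN$. We first construct this bijection in every characteristic, including $2$. We then compute it: the orbit and the highest weight of the bundle are given by a short combinatorial rule, which does not depend on the field. Finally, we compute the Lusztig--Vogan bijection for the ordinary nilpotent cone of $Sp_{2n}(\C)$, for all $n$ and all weights.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Lusztig--Vogan bijection matches the dominant weights of a complex simple group with the irreducible equivariant vector bundles on its nilpotent orbits. Bezrukavnikov \cite{B} constructed it by labelling the simple perverse coherent sheaves on the nilpotent cone in two ways.

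Let $\V$ be a symplectic space of dimension $2n$ over an algebraically closed field $\Bbbk$, and let $G=Sp(\V)$. Kato's exotic nilpotent cone \cite{K1} is
\[ \fN=\{(v,x)\in\V\times\End(\V)\mid x\text{ nilpotent},\ \langle xu,u\rangle=0\text{ for all }u\in\V\}. \]
For $\Bbbk=\C$, Nandakumar \cite{N} carried Bezrukavnikov's construction over to $\fN$. His theorem does not say which orbit and which bundle belong to a given weight. We answer this question, over any $\Bbbk$, by the following rule.

Regard a dominant weight $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ as a multiset of $n$ \emph{parts}, zeros included.
\begin{enumerate}
\item Form a \emph{column} $C_1$ by taking the largest part, and then repeatedly the largest part that is smaller by at least $2$ than the last one taken. Form $C_2,C_3,\dots$ in the same way from the remaining parts.
\item Let $\mu$ be the partition whose column lengths are the $|C_r|$ with $0\in C_r$. Let $\nu$ be the one whose column lengths are the $|C_r|$ with $0\notin C_r$.
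\item Join each $a\in C_{r+1}$ to whichever of $a,a+1$ lies in $C_r$. This divides the parts into \emph{rows}.
\item Subtract $(\dots,4,2,0)$ from each column containing $0$, and $(\dots,5,3,1)$ from each other column. Let $\kappa^\ell$ list, in decreasing order, the sums of the resulting numbers along those rows of length $\ell$ that contain no zero part of $\lambda$.
\end{enumerate}

\begin{thmA}
In every characteristic, the simple perverse coherent sheaves on $\fN$ give a bijection between dominant weights and pairs consisting of an orbit and an irreducible representation of its isotropy group. It sends $\lambda$ to the orbit $\mathbb O_{\mu,\nu}$ and the representation with highest weight $(\kappa^\ell)_{\ell\ge1}$.
\end{thmA}

Here the reductive part of the isotropy group is a product of symplectic groups, one for each $\ell$. For instance, $\lambda=(9,5,4,4,3,1,1,0)$ gives
\[ \begin{array}{ccc}9\\5&4&4\\3\\1&1&0\end{array}\qquad\longmapsto\qquad\begin{array}{ccc}2\\0&1&2\\0\\0&0&0\end{array} \]
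so $\mu=(1,1)$, $\nu=(2,2,1,1)$, and the representation of $Sp_4\times Sp_2$ has highest weight $((2,0),(3))$.

A variant of the rule applies to the ordinary nilpotent cone of the same group, where the isotropy groups may be disconnected.

\begin{thmB}
The Lusztig--Vogan bijection for $Sp_{2n}(\C)$ is given by the rule of Definition \ref{ruleC}.
\end{thmB}

The ordinary bijection was computed for $GL_n$ by Achar \cite{A1}, whose algorithm was simplified by Rush \cite{R}. Local systems were studied by Achar and Sommers \cite{AS}. For special orbits of classical groups, Wong \cite{W} computed the leading weights attached to the local systems coming from Lusztig's quotient. We know of no earlier description of the whole bijection for an infinite series outside type $A$. In good characteristic, the ordinary bijection was constructed by Achar \cite{A2}, and shown to be independent of the field by Achar, Hardesty and Riche \cite{AHR}. The paper is organized as follows.

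\textbf{Section 2}: We describe the isotropy groups on $\fN$. We then show that the exotic Springer resolution $\pi$ satisfies $R\pi_*\cO=\cO_\fN$ in every characteristic, by reducing to Bott's formula on projective space.

\textbf{Section 3}: We construct the bijection over $\Bbbk$, following the plan of \cite{B,N}. We also give a criterion for recognizing it: one needs an injective rule and, for each weight, one suitable class in $K$-theory. Bounding the bijection from above by explicit classes is the strategy of \cite{A1}.

\textbf{Section 4}: We prove Theorem A. The classes are obtained by degeneration from subgroups $\prod Sp_{2N_r}\subset G$.

\textbf{Section 5}: We prove Theorem B. Here the classes are iterated theta lifts.

Our construction differs from that of \cite{N} in two ways. It does not use Grauert--Riemenschneider vanishing; in fact we neither need nor prove vanishing for nontrivial dominant line bundles on the exotic resolution. It also avoids the resolutions of special orbit closures, a possibility suggested in \cite{N}. We do not treat orthogonal groups, and we do not compute the classes of the simple objects beyond their leading terms.

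\section{Geometry of $\fN$ in arbitrary characteristic}

\subsection{Recollections}

Let $\mathfrak s=\{x\in\End(\V)\mid\langle xu,u\rangle=0\ \forall u\}$ and $\E=\V\oplus\mathfrak s$. Elements of $\mathfrak s$ are self-adjoint, and their powers lie in $\mathfrak s$. Fix $T\subset B\subset G$, with the roots of $B$ positive. Let $W$ be the Weyl group and $\Lambda=\Z^n\supset\Lambda^+$ the weights and dominant weights. The positive weights of $\E$ form the set $\Psi=\{\epsilon_i\pm\epsilon_j\ (i<j),\ \epsilon_i\}$. Let $\E^+$ be the sum of their weight spaces. The exotic Springer resolution is the projection $\pi$ to $\fN$ from
\[ \tN=G\times^B\E^+=\{(F_\bullet,v,x)\mid v\in F_n,\ xF_i\subset F_{i-1}\}, \]
where $F_\bullet$ is a complete flag with $F_i^\perp=F_{2n-i}$. It has dimension $2n^2$. We write $\cO(\lambda)$ for the line bundle $G\times^B\Bbbk_{-\lambda}$ and its pullbacks. Then $\omega_{\tN}=\cO(-2\theta)$, where $\theta=(\frac12,\dots,\frac12)$.

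Given a bipartition $(\mu,\nu)$ of $n$, list the column lengths of $\mu$ and $\nu$ together as $N_1\ge\dots\ge N_h$, with those of $\nu$ first in case of a tie. Let $S$ be the set of positions of the columns of $\mu$. This identifies bipartitions with the pairs $(N,S)$ for which $N_r-[r\in S]$ is also weakly decreasing. (A bracket is $1$ if its condition holds, and $0$ otherwise.) Put
\[ m_\ell=N_\ell-N_{\ell+1},\qquad \nu(\ell)=\#\{r\le\ell\mid r\notin S\},\qquad J=\{\ell\in S\mid\ell+1\notin S\}. \]
Note that $m_\ell>0$ for $\ell\in J$.

The classification of orbits is the same in all characteristics; see \cite{K1,K2,AH} and \cite[\S\S2.3, 3]{AHS}. Let $E^x$ be the centralizer of $x$ in $\End(\V)$. The orbit $\mathbb O_{\mu,\nu}$ consists of the $(v,x)$ such that $x$ has Jordan type $\mu\cup\mu$ on $E^xv$ and $\nu\cup\nu$ on $\V/E^xv$. In our notation the dimension formula reads
\begin{equation}\label{dim}
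\dim\mathbb O_{\mu,\nu}=2n^2-2\sum_rN_r^2+2\sum_{r\in S}N_r .
\end{equation}

\subsection{Isotropy groups}

Stabilizers are taken in the scheme-theoretic sense. Choose symplectic spaces $U_\ell$ of dimension $2m_\ell$. For $\ell\in J$, write $U_\ell$ as the orthogonal sum of a subspace $U'_\ell$ and a hyperbolic plane, and choose $e_\ell\ne0$ in that plane. For $\ell\notin J$, put $U'_\ell=U_\ell$. Set
\begin{equation}\label{normal}
\V=\bigoplus_\ell U_\ell\otimes\Bbbk[x]/(x^\ell),\qquad v=\sum_{\ell\in J}e_\ell\otimes x^{\nu(\ell)},\qquad R=\prod_\ell Sp(U'_\ell),
\end{equation}
where $\Bbbk[x]/(x^\ell)$ carries the pairing $(x^i,x^j)=\delta_{i+j,\ell-1}$. The next lemma is a scheme-theoretic form of a known result \cite{K1,Sun}.

\begin{lemma}
The point $(v,x)$ lies in $\mathbb O_{\mu,\nu}$. Its stabilizer $H$ is the semidirect product of $R$ and a normal unipotent subgroup scheme. Thus $H$ and $R$ have the same irreducible representations.
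\end{lemma}
\begin{proof}
The images of $x^{\nu(\ell')}$ under module maps $\Bbbk[x]/(x^{\ell'})\to\Bbbk[x]/(x^\ell)$ form the ideal $(x^j)$, where $j=\nu(\ell')+\max(0,\ell-\ell')$. For $\ell'\in J$ we have $j\ge\nu(\ell)$, strictly so if $\ell\in J\setminus\{\ell'\}$. Unless $\nu(\ell)=\ell$, equality holds for some $\ell'\in J$. Hence $E^xv=\bigoplus U_\ell\otimes(x^{\nu(\ell)})$, which identifies the orbit.

Taking diagonal blocks modulo $x$ gives an algebra map $E^x\to\prod\End(U_\ell)$. It respects adjoints and has nilpotent kernel. So $H\to\prod Sp(U_\ell)$ has unipotent kernel, and by the strict inequalities its image fixes each $e_\ell$. Passing to $e_\ell^\perp/\Bbbk e_\ell$ for $\ell\in J$ gives a retraction $H\to R$ with unipotent kernel.
\end{proof}

\begin{lemma}\label{flag}
For $z\in\fN$, the fibre $\pi^{-1}(z)$ contains a flag variety of a Levi subgroup that is stable under the stabilizer of $z$.
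\end{lemma}
\begin{proof}
Let $z=(v,x)$. Start with the isotropic subspace $\Bbbk[x]v$, filtered by the subspaces $x^j\Bbbk[x]v$. Suppose $I$ is the largest subspace chosen so far and $x\ne0$ on $I^\perp/I$. The last nonzero power of $x$ on $I^\perp/I$ has an isotropic image, which is killed by $x$. Adjoin the preimage of this image, and repeat. We obtain a canonical isotropic flag $0=I_0\subset\dots\subset I_m$ with $v\in I_m$, $xI_j\subset I_{j-1}$ and $xI_m^\perp\subset I_m$. Its complete refinements form the required variety.
\end{proof}

\subsection{Cohomology of the structure sheaf of $\tN$}

\begin{proposition}\label{rational}
We have $R\pi_*\cO_{\tN}=\cO_\fN$.
\end{proposition}
\begin{proof}
Write the normalized Pfaffian of $\langle(X-x)\cdot,\cdot\rangle$ as $X^n+f_1X^{n-1}+\dots+f_n$. Its square is $\det(X-x)$, so the zero set of the $f_i$ is $\fN$. By Lemma \ref{flag}, $\dim\fN\le2n^2=\dim\E-n$, so the $f_i$ form a regular sequence. We show by induction on $n$ that $R\Gamma(\tN,\cO)=\Bbbk[\E]/(f_1,\dots,f_n)$. This ring is then reduced, and the proposition follows.

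Let $Y=\{(L,v,x)\in\mathbb P(\V)\times\E\mid v\in L^\perp,\ xL=0\}$. This is a subbundle of the trivial bundle on $\mathbb P^{N}$, $N=2n-1$, with quotient $\cO(1)\oplus\Omega^1(2)$. Its Koszul resolution involves the bundles $\Omega^{N-j}(2n-2j)$ in homological degree $j$, and $\Omega^{N-j}(2n-2j-1)$ in degree $j+1$, for $0\le j\le N$.

Bott's formula holds over any field. It says that $H^q(\Omega^p(k))$ vanishes unless $q=0$ and $k>p$, or $q=p$ and $k=0$, or $q=N$ and $k<p-N$. Only two groups survive, both of dimension one: $H^0$ in homological degree $0$, and $H^{n-1}$ in homological degree $n$. Thus $R\Gamma(Y,\cO)$ is the cone of a graded map $\Bbbk[\E](-n)\to\Bbbk[\E]$. Since $f_n$ has degree $n$ and vanishes on $Y$, we get $R\Gamma(Y,\cO)=\Bbbk[\E]/(f_n)$.

On $Y$, the functions $f_1,\dots,f_{n-1}$ are the Pfaffian coefficients for $L^\perp/L$. Consider the map $\tN\to Y$ given by $L=F_1$. Locally over $\mathbb P(\V)$, it is the product of an affine space with the map $\tN\to\E$ in rank $n-1$. By induction, the direct image of $\cO_{\tN}$ on $Y$ is the Koszul complex of $f_1,\dots,f_{n-1}$. Applying $R\Gamma$ completes the induction.
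\end{proof}

\section{The bijection in arbitrary characteristic}

\subsection{Recollections}

Let $\mathfrak D=D^b(Coh^G(\fN))$. There are finitely many orbits, all of even dimension. So the perversity $p(O)=\frac12\operatorname{codim}O$ defines a $t$-structure on $\mathfrak D$, which is self-dual under Grothendieck--Serre duality $\mathbb D$ (normalized to preserve degree $0$ on the open orbit). Objects of its heart $\mathcal P$ have finite length. The simple objects $IC(O,E)$ are indexed by orbits $O$ and irreducible equivariant bundles $E$ on $O$. They are supported on $\overline O$ and restrict to $E[-p(O)]$ on $O$. See \cite{AB}.

Let $\le$ be the lexicographic order on $\Lambda^+$. Each weight has finitely many predecessors. We use \cite[Propositions 1 and 2]{B} in the following form.

\begin{proposition}\label{qe}
Let $\nabla_\lambda,\Delta_\lambda\in\mathcal P$ be given for $\lambda\in\Lambda^+$. Suppose that:
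\begin{itemize}
\item the $\nabla_\lambda$ generate $\mathfrak D$ as a triangulated category, and $\End(\nabla_\lambda)=\Bbbk$;
\item $\Hom^\bullet(\nabla_\beta,\nabla_\lambda)=0=\Hom^\bullet(\Delta_\lambda,\nabla_\beta)$ for $\beta<\lambda$;
\item $\Delta_\lambda\simeq\nabla_\lambda$ modulo the subcategory generated by the $\nabla_\beta$ with $\beta<\lambda$.
\end{itemize}
Then the $\nabla_\lambda$ form a quasi-exceptional set whose $t$-structure is the perverse one. The images $L_\lambda$ of the resulting maps $\Delta_\lambda\to\nabla_\lambda$ list the simple objects of $\mathcal P$ without repetition. The composition factors of $\nabla_\lambda/L_\lambda$ are among the $L_\beta$ with $\beta<\lambda$.
\end{proposition}

\subsection{Main results}

\begin{definition}
For $\lambda\in\Lambda$, put $\nabla_\lambda=R\pi_*\cO(\lambda)$ and $\Delta_\lambda=\mathbb D\nabla_\lambda=\nabla_{-\lambda-2\theta}$. These are the objects of \cite{N}, up to a common shift. Put $w\cdot\lambda=w(\lambda+\theta)-\theta$, and let $P(\xi)$ be the convex hull of $W\xi$. Write $\beta\preceq\lambda$ if $\beta+\theta\in P(\lambda+\theta)$, and $\beta\prec\lambda$ if moreover $\beta\notin W\cdot\lambda$.
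\end{definition}

For dominant weights, $\beta\preceq\lambda$ means that $\beta_1+\dots+\beta_j\le\lambda_1+\dots+\lambda_j$ for all $j$, so it implies $\beta\le\lambda$. Also $P(\xi)+P(\xi')=P(\xi+\xi')$ for dominant $\xi,\xi'$.

\begin{lemma}\label{mod}
Every $\nabla_\lambda$ is perverse. For $w\in W$, the objects $\nabla_{w\cdot\lambda}$ and $\nabla_\lambda$ are joined by a chain of morphisms whose cones lie in the subcategory generated by the $\nabla_\beta$ with $\beta\prec\lambda$.
\end{lemma}
\begin{proof}
The part of $\tN\times_\fN\tN$ where the two flags have relative position $w$ has dimension $(n^2+\ell(w))+(n^2-\ell(w))$. So $\pi$ is semismall, and every $\nabla_\lambda$ lies in perverse degrees $\le0$. Duality gives the first claim.

For the second, take a simple root $\alpha$ with $\langle\lambda+\theta,\check\alpha\rangle>0$. Let $\tilde\alpha\in\Psi$ be proportional to $\alpha$, and let $p_\alpha:G/B\to G/P_\alpha$ be the projection. Put $m=\langle\lambda-\tilde\alpha+\rho,\check\alpha\rangle\ge0$. Let $\mathcal Q$ be the pullback to $\tN$ of $p_\alpha^*p_{\alpha*}\cO(\lambda-\tilde\alpha+\rho)\otimes\cO(-\rho)$. It is filtered by the $\cO(\lambda-\tilde\alpha-j\alpha)$ for $0\le j\le m$, and the last of these weights is $s_\alpha\cdot\lambda$.

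The divisor where the $\tilde\alpha$-coordinate of $\E^+$ vanishes has ideal sheaf $\cO(\tilde\alpha)$. On this divisor $\pi$ factors through a $\mathbb P^1$-bundle, on whose fibres $\mathcal Q$ is a sum of copies of $\cO(-1)$. Hence we have maps
\[ \nabla_{s_\alpha\cdot\lambda}\to R\pi_*\mathcal Q\simeq R\pi_*\mathcal Q(\tilde\alpha)\to\nabla_\lambda . \]
Their cones involve only weights strictly between $s_\alpha\cdot\lambda$ and $\lambda$.
\end{proof}

\begin{lemma}\label{hom}
Let $\lambda\in\Lambda^+$ and $\beta\in\Lambda$. Then $\End(\nabla_\lambda)=\Bbbk$, and $\Hom^\bullet(\nabla_\beta,\nabla_\lambda)=0$ unless $\lambda\preceq\beta$.
\end{lemma}
\begin{proof}
For dominant $\beta$, let $Q$ be the Weyl module of highest weight $\beta$. Then
\[ \Hom^\bullet(Q\otimes\cO_\fN,\nabla_\lambda)=H^\bullet(B,\ Q^*\otimes\Bbbk_{-\lambda}\otimes\Bbbk[\E^+]). \]
This is computed by the weight zero part of the Hochschild complex of the unipotent radical $U$ of $B$. The nonconstant weight vectors of $\Bbbk[U]$ and $\Bbbk[\E^+]$ have weights in $-\mathbb N\Psi\setminus0$. So the result is $0$ unless $\lambda\preceq\beta$, and it is $\Bbbk$ in degree $0$ if $\lambda=\beta$.

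By Proposition \ref{rational}, there is a triangle $\mathcal K\to Q\otimes\cO_\fN\to\nabla_\beta$, where $\mathcal K$ is an iterated extension of objects $\nabla_{\beta'}$ with $\beta'\in P(\beta)$. In particular $\beta'\preceq\beta$. When $\beta=\lambda$, perversity gives $\Hom^{-1}(\mathcal K,\nabla_\lambda)=0$, so $\End(\nabla_\lambda)$ embeds in $\Bbbk$.

Now let $\lambda\not\preceq\beta$, and use induction on $\beta$ with respect to $\prec$. By Lemma \ref{mod}, we may take $\beta$ dominant, and each $\Hom^\bullet(\nabla_{\beta'},\nabla_\lambda)$ is either zero or isomorphic to $\Hom^\bullet(\nabla_\beta,\nabla_\lambda)$. If the latter is nonzero, let $i$ be its lowest degree. Then $\Hom^{i-1}(\mathcal K,\nabla_\lambda)=0$. So $\Hom^i(\nabla_\beta,\nabla_\lambda)$ embeds in $\Hom^i(Q\otimes\cO_\fN,\nabla_\lambda)=0$, a contradiction.
\end{proof}

\begin{theorem}\label{exists}
Over any $\Bbbk$, the objects $\nabla_\lambda,\Delta_\lambda$ $(\lambda\in\Lambda^+)$ satisfy the hypotheses of Proposition \ref{qe}. Thus $L_\lambda=IC(O,E)$ defines a bijection $\lambda\leftrightarrow(O,E)$.
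\end{theorem}
\begin{proof}
For $\beta<\lambda$, duality and Lemma \ref{hom} give $\Hom^\bullet(\Delta_\lambda,\nabla_\beta)=\Hom^\bullet(\Delta_\beta,\nabla_\lambda)=0$. By the two lemmas, only generation remains to be checked.

A finitely generated $B$-equivariant $\Bbbk[\E^+]$-module is graded by a regular dominant cocharacter. It therefore has a finite resolution by equivariant modules that are graded free, and these are filtered by modules $\Bbbk_\beta\otimes\Bbbk[\E^+]$. So the $\cO(\beta)$ generate $D^b(Coh^G(\tN))$. By Lemma \ref{mod}, it now suffices to show that the image of $R\pi_*$ generates $\mathfrak D$.

By d\'evissage, consider a sheaf $\cF$ on a reduced orbit closure $\overline O$. Let $\widehat O\subset\tN$ be the closure of the union of the $G$-translates of the variety in Lemma \ref{flag}, and let $f:\widehat O\to\overline O$ be the projection. A flag variety has $R\Gamma(\cO)=\Bbbk$. So the map $\cF\to Rf_*f^*\cF$, with $f^*$ underived, is an isomorphism over $O$. We conclude by induction on the support.
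\end{proof}

Let $K_{\le\lambda}\subset K^G(\fN)$ be the span of the $[\nabla_\beta]$, or equivalently of the $[L_\beta]$, for dominant $\beta\le\lambda$. By Lemma \ref{mod}, it contains $[\nabla_\beta]$ for every $\beta\preceq\lambda$.

\begin{lemma}\label{criterion}
Let $\lambda\mapsto(O_\lambda,E_\lambda)$ be an injective map on $\Lambda^+$. Suppose that for each $\lambda$ there are a closed $G$-stable set $Z$, containing $O_\lambda$ as an open subset, and a class in $K^G(Z)$ such that:
\begin{itemize}
\item its image in $K^G(\fN)$ lies in $K_{\le\lambda}$;
\item its restriction to $O_\lambda$ contains $E_\lambda$ with nonzero coefficient.
\end{itemize}
Then $L_\lambda=IC(O_\lambda,E_\lambda)$ for all $\lambda$.
\end{lemma}
\begin{proof}
Expand the class in simple objects supported on $Z$. Restriction to $O_\lambda$ shows that $IC(O_\lambda,E_\lambda)$ occurs. So this object is $L_{\lambda'}$ for some $\lambda'\le\lambda$. The map $\lambda\mapsto\lambda'$ is injective, hence is the identity by induction.
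\end{proof}

\section{Computing the exotic bijection}

\subsection{Arrays}

The columns of the introduction are Kur\c sung\"oz's Gordon marking \cite{Ku}, read from the largest part down. The inversion procedure below is modelled on the rigged configuration bijection of \cite{KKR}.

\begin{definition}
An \emph{array} is a sequence of finite sets $C_1,\dots,C_h\subset\Z$, none containing two consecutive integers, such that
\begin{equation}\label{array}
a\in C_r\text{ and }r'<r\quad\Longrightarrow\quad C_{r'}\text{ contains }a\text{ or }a+1 .
\end{equation}
This gives order-preserving injections $C_{r+1}\to C_r$, which divide the entries into non-crossing \emph{rows} $(a_1,\dots,a_\ell)$ with $a_r\in C_r$. To a row we attach the pair $(\ell,u)$, where
\[ u=\sum_{r\le\ell}\bigl(a_r-2\#\{b\in C_r\mid b<a_r\}\bigr). \]
\end{definition}

\begin{lemma}\label{invert}
Let $a$ be the least entry of an array, and let $t_r=\min C_r$.
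\begin{enumerate}
\item Every row has $u\ge t_1+\dots+t_\ell$. If the row ends in $a$, then equality holds and $t_1,\dots,t_\ell\in\{a,a+1\}$.
\item The array is determined by the multiset of its pairs $(\ell,u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The inequality is clear. Suppose the row ends in $a$, and let $r\le\ell$. Every $b\in[a,a_r]$ occurs in this row in some column $\ge r$, so $C_r$ meets $\{b,b+1\}$. Hence the entries of $C_r$ up to $a_r$ form a progression of difference $2$, starting at $a$ or $a+1$.

(2) Let $\ell_0$ be the last column containing $a$. This entry ends a row, with pair $(\ell_0,u_0)$. By (1), every row satisfies
\[ \ell(a+1)-u\le\#\{r\le\ell\mid a\in C_r\}, \]
with equality for $(\ell_0,u_0)$. Therefore $a=\min\lfloor u/\ell\rfloor$. Moreover, among the pairs maximizing $\ell(a+1)-u$, the pair $(\ell_0,u_0)$ is the one with least $\ell$.

Deleting $a$ from $C_{\ell_0}$ leaves an array. The pair $(\ell_0,u_0)$ becomes $(\ell_0-1,u_0-a)$, or disappears if $\ell_0=1$. Every other pair with $\ell\ge\ell_0$ becomes $(\ell,u+2)$, and the rest are unchanged. We conclude by induction.
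\end{proof}

The columns of $\lambda\in\Lambda^+$ form an array, because they are chosen greedily. Put $N_r=|C_r|$ and $S=\{r\mid0\in C_r\}$. The injections $C_{r+1}\to C_r$ send positive entries to positive entries, so $N_r-[r\in S]$ is weakly decreasing. Thus $(N,S)$ is the pair attached to $(\mu,\nu)$ in Section 2.1. Let $\eta^r$ be the partition obtained from $C_r$ by the subtraction in step (4). Along a row, the entries of the $\eta^r$ add up to $u-\nu(\ell)$.

There are $m_\ell$ rows of length $\ell$. A zero in $C_\ell$ ends its row exactly when $\ell\in J$. So the rows containing a zero are the lowest rows of the lengths $\ell\in J$, one for each such $\ell$. By Lemma \ref{invert}(1), they have $u=\nu(\ell)$.

\begin{corollary}\label{inj}
The sequence $\kappa=(\kappa^\ell)$ is a dominant weight of $R$, and the map $\lambda\mapsto(\mu,\nu,\kappa)$ is injective.
\end{corollary}
\begin{proof}
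The sequence $\kappa^\ell$ has $m_\ell-[\ell\in J]$ nonnegative entries. Append a zero when $\ell\in J$. Then the pairs of the array are the $(\ell,\kappa^\ell_i+\nu(\ell))$, and Lemma \ref{invert}(2) recovers $\lambda$.
\end{proof}

\subsection{A degeneration}

Fix $\lambda$, and choose distinct scalars $s_1,\dots,s_h$. Let $s\in\mathfrak s^T$ act by $s_r$ on $\V_r$, where $\V=\bigoplus\V_r$ divides the $n$ coordinate planes into consecutive blocks of sizes $N_r$. The centralizer of $s$ is $M=\prod Sp(\V_r)$. Let $\fN_M$ be the product of the exotic cones of its factors, and put $\V_S=\bigoplus_{r\in S}\V_r$. We will degenerate $G(s+\V_S)$ into $\fN$; compare the induced orbits of \cite{ACEST}. Consider
\[ \fX=\Bigl\{(v,x,t)\in\E\times\mathbb A^1\Bigm|\det(X-x)=\prod_r(X-ts_r)^{2N_r}\Bigr\}. \]
Its reduced fibre at $t=0$ is $\fN$. Generalized eigenspaces identify its reduced fibre $\fX_1$ at $t=1$ with $G\times^M(s+\fN_M)$. Rescaling $x$ identifies $\fX_{t\ne0}$ with $\fX_1\times\mathbb G_m$.

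The map $[\cF]\mapsto[\operatorname{coker}t]-[\ker t]$ on $K^G(\fX)$ kills classes supported at $t=0$. By the localization sequence it gives a specialization map
\[ \mathrm{sp}:K^M(\fN_M)=K^G(\fX_1)\to K^G(\fX_{t\neq0})\to K^G(\fN). \]
Let $Q=\bigotimes Q_r$, where $Q_r$ is the Weyl module of $Sp(\V_r)$ with highest weight $\eta^r$. Put $\Phi=\mathrm{sp}[Q\otimes\cO_{\V_S}]$.

\begin{lemma}\label{upper}
We have $\Phi\in K_{\le\lambda}$.
\end{lemma}
\begin{proof}
The family with fibres $G\times^B(ts+\E^+)$ is smooth over $\mathbb A^1$ and proper over $\fX$. Its fibre at $0$ is $\tN$. An $x$-stable flag splits along the generalized eigenspaces of $x$, so its fibre at $1$ is $G\times^M\tN_M$. Pushing forward $\cO(\beta)$ gives $\mathrm{sp}[\nabla^M_\beta]=[\nabla_\beta]$ for all $\beta\in\Lambda$.

Let $\Sigma\subset\tN_M$ be the subbundle where $x=0$ and $v\in\V_S$. Its Koszul resolution in the trivial bundle with fibre $\V_S$ involves line bundles $\cO(-\sum_{i\in I}\epsilon_i)$. For $I\ne\emptyset$ their equivariant Euler characteristics vanish, because $\rho_M-\sum_{i\in I}\epsilon_i$ is singular (consider the largest $i\in I$). So the direct image of $\cO_\Sigma$ has class $[\cO_{\V_S}]$.

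Now take the Koszul resolution of $\Sigma$ in $\tN_M$. Let $\Xi$ consist of the $\epsilon_i\pm\epsilon_j$ with $i<j$ in one block, and the $\epsilon_i$ with $i$ in a block $r\notin S$. We find that $\Phi$ is a combination of classes $[\nabla_{\beta+\gamma}]$, where $\beta$ is a weight of $Q$ and $\gamma$ is the sum of a subset of $\Xi$.

The set $\Xi$ is a positive system for a product of root systems of types $B$ and $D$. Let $\delta$ be its half-sum, and let $P_M$ be the analogue of $P$ for $M$. Then $\gamma-\delta\in P_M(\delta)$. With $\eta=(\eta^1,\dots,\eta^h)$, we get
\[ \beta+\gamma+\theta\in P_M(\eta)+P_M(\delta)+P_M(\delta+\theta)=P_M(\eta+2\delta+\theta). \]
But $\eta+2\delta$ lists the columns of $\lambda$. Hence $\beta+\gamma\preceq\lambda$.
\end{proof}

\begin{lemma}\label{fibre}
The class $\Phi$ comes from a closed set $Z_0$ in which $\mathbb O_{\mu,\nu}$ is open. Its restriction to this orbit contains the irreducible representation of highest weight $\kappa$ with positive multiplicity.
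\end{lemma}
\begin{proof}
Let $Z_1=G\times^M(s+\V_S)$, and let $Z\subset\fX$ be the closure of $Z_1\times\mathbb G_m$. Extend the vector bundle associated with $Q$ to an equivariant coherent sheaf $\cF$ on $Z$ without $t$-torsion. Then $\Phi=[\cF/t\cF]$. The fibre $Z_0$ has dimension at most $\dim Z_1$, which equals $\dim\mathbb O_{\mu,\nu}$ by \eqref{dim}.

Next we deform \eqref{normal}. Put $A_\ell=\Bbbk[t,X]/\prod_{r\le\ell}(X-ts_r)$. Taking the coefficient of $X^{\ell-1}$ in a reduced product is a perfect pairing on $A_\ell$ over $\Bbbk[t]$. Choose a symplectic basis of $\bigoplus U_\ell\otimes A_\ell$, identifying it with $\V\otimes\Bbbk[t]$. Let $x(t)$ be multiplication by $X$, and let
\[ v(t)=\sum_{\ell\in J}e_\ell\otimes\prod_{r\le\ell,\ r\notin S}(X-ts_r). \]
For $t\ne0$, the operator $x(t)$ is diagonalizable, and its $ts_r$-eigenspace is the orthogonal sum $\bigoplus_{\ell\ge r}U_\ell$. The vector $v(t)$ has no component there if $r\notin S$. So $z(t)=(v(t),x(t),t)$ is a section of $Z\to\mathbb A^1$. Since $z(0)\in\mathbb O_{\mu,\nu}$, this orbit lies in $Z_0$, and it is open there for dimension reasons.

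The action of $R$ on the $U_\ell$ gives a family of homomorphisms $R\to G$ over $\mathbb A^1$ fixing $z$. Thus $z^*\cF$ is a finitely generated $\Bbbk[t]$-module with an action of $R$. It is locally free away from $t=0$. The fibres of its torsion-free quotient all have the same character. So every composition factor of $\cF|_{z(1)}=Q|_R$ occurs in $\cF|_{z(0)}$, and hence in the class of $\cF/t\cF$ on the orbit.

It remains to find $\kappa$ in $Q|_R$, where $R$ acts through $\V_r\simeq\bigoplus_{\ell\ge r}U_\ell$. Index the coordinate planes of $U_\ell$ by the rows of length $\ell$, from top to bottom, with $e_\ell$ in the last plane if $\ell\in J$. Assign to each row of length $\ge r$ its entry of $\eta^r$. This defines an extremal weight of $Q_r$ which is dominant for $\prod_{\ell\ge r}Sp(U_\ell)$. A vector of this weight is therefore fixed by the positive root subgroups of that group. The tensor product of these vectors is a highest weight vector for $R$ of weight $\kappa$.
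\end{proof}

\subsection{Main results}

\begin{proof}[Proof of Theorem A]
The bijection exists by Theorem \ref{exists}. Corollary \ref{inj} and Lemmas \ref{upper} and \ref{fibre} verify the hypotheses of Lemma \ref{criterion}.
\end{proof}

In particular, the proof of Corollary \ref{inj} is an algorithm for the inverse bijection. The orbit can also be read off without forming the array.

\begin{corollary}
Let $L_\lambda$ have support $\overline{\mathbb O_{\mu,\nu}}$, and let $j\ge0$. Then $\sum_{i\le j}(\mu_i+\nu_i)$ is the largest number of parts of $\lambda$ that lie in a union of $j$ sets of the form $\{a,a+1\}$. Likewise, $\mu_{j+1}+\sum_{i\le j}(\mu_i+\nu_i)$ is the largest number that lie in a union of $\{0\}$ and $j$ such sets.
\end{corollary}
\begin{proof}
Partially order the parts by placing $a$ above $b$ when $a-b\ge2$. A union of $k$ chains contains at most $k$ parts from any $\{a,a+1\}$. By \eqref{array}, the first $k$ columns contain either all parts equal to $a$, or exactly $k$ parts from $\{a,a+1\}$. By descending induction on $a$, they contain at least as many parts $\ge a$ as any union of $k$ chains. So the largest size of a union of $k$ chains is $N_1+\dots+N_k$. By Greene's theorem \cite{G}, the largest sizes of unions of antichains are the partial sums of the transposed partition, which is $\mu+\nu$.

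For the second statement, apply this to the positive parts. There are $\mu_1$ zeros, and deleting them leaves an array with row lengths $\nu_i+\mu_{i+1}$.
\end{proof}

\section{The ordinary nilpotent cone of type $C$}

\subsection{Recollections}

From now on $\Bbbk=\C$. For an orthogonal or symplectic space $V$, let $G(V)$ be the full isometry group and $\g(V)$ its Lie algebra. Let $K(V)$ be the Grothendieck group of equivariant coherent sheaves on its nilpotent cone. Taking global sections, we also regard classes as virtual $G(V)$-modules with finite multiplicities.

A nilpotent orbit is determined by the column lengths $c_1\ge c_2\ge\cdots$ of its Jordan type. Its reductive isotropy group is $\prod G(M_\ell)$, where $V=\bigoplus M_\ell^{\oplus\ell}$ and now $m_\ell=\dim M_\ell=c_\ell-c_{\ell+1}$. For symplectic $V$, the space $M_\ell$ is symplectic for odd $\ell$ and orthogonal for even $\ell$, and the only constraint is $c_{2i-1}\equiv c_{2i}\pmod2$.

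Let $\Sch_\kappa$ denote a Schur functor. If $\kappa$ has at most $m_\ell/2$ nonzero parts, let $E_\kappa\subset\Sch_\kappa(M_\ell)$ be the irreducible representation on traceless tensors. In the orthogonal case, $E_\kappa\simeq E_\kappa\otimes\det$ exactly when $\kappa$ has $m_\ell/2$ nonzero parts.

For symplectic $V$, the conclusions of Proposition \ref{qe} hold for the direct images of dominant line bundles on the Springer resolution \cite{B}. This defines the Lusztig--Vogan bijection, and Lemma \ref{criterion} applies to it unchanged. The direct image of $\cO(\beta)$ has global sections $\Ind_T^G\beta$ as a virtual module. For dominant $\beta$ these modules are linearly independent, so a class is determined by its global sections.

Denote the class of this direct image by $y^\beta=\prod y_{|\beta_i|}$. This identifies $\bigoplus_nK(\C^{2n})$ with the ring $\Z[y_0,y_1,\dots]$, and the order $\le$ on monomials is compatible with multiplication. For a Laurent polynomial $\phi$, define $[\phi]$ by $z^\beta\mapsto y^\beta$.

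\subsection{The rule}

For $p\ge0$, let $\Gamma_p$ be the multiset $\{|p-1|,|p-3|,\dots,|1-p|\}$ of $p$ elements.

\begin{definition}\label{ruleC}
Let $\lambda\in\Lambda^+$, and put $\lambda^{(1)}=\lambda$. For $i=1,2,\dots$ proceed as follows.
\begin{enumerate}
\item Let $p_i$ be maximal with $\Gamma_{p_i}\subset\lambda^{(i)}$. Let $k_i\ge p_i$ be maximal such that $p_i+1,\dots,k_i$ all occur in $\lambda^{(i)}$. Let $\tau_i\in\{0,1\}$ be the parity of $k_i-p_i$.
\item Remove $\Gamma_{p_i}$. For $r=2i-1$, and then for $r=2i$, start with the infinite \emph{tail} $C_r=\{p_i-1,p_i-3,\dots\}$. Repeatedly move into $C_r$ the smallest remaining part that exceeds $\max C_r$ by at least $2$. Let $n_r$ be the number of parts moved, and let $\lambda^{(i+1)}$ be what is left after both columns.
\item Put $c_{2i-1}=p_i+2n_{2i-1}-\tau_i$, $c_{2i}=p_i+2n_{2i}+\tau_i$ and $\sigma_i=n_{2i-1}-n_{2i}$.
\item If $a$ is the $j$th part moved into $C_r$, put $\bar a=a-(p_i-1+2j)$. On the tail put $\bar a=0$.
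\end{enumerate}
Eventually $\lambda^{(i)}$ is empty. Form rows by joining each $a\in C_{r+1}$ to whichever of $a-1,a$ lies in $C_r$. The \emph{weight} of a row of finite length $\ell$ is the sum of its $\bar a$, decreased by $1$ if $\ell=2i-1$ and $\tau_i=0$. Let $\kappa^\ell$ be the partition formed by the nonzero weights of the rows of length $\ell$.

We attach to $\lambda$ the orbit $O_\lambda$ with column lengths $c_1,c_2,\dots$, and the representation
\[ E(\lambda)=\bigotimes_\ell E_{\kappa^\ell}\otimes\bigotimes_i(\det M_{2i})^{\sigma_1+\dots+\sigma_i}. \]
\end{definition}

\begin{example}
Let $\lambda=(7,4,3,2,1,1,0)$. Then $(p_1,k_1)=(2,4)$ and $(p_2,k_2)=(1,2)$. The finite rows are $(7)$, $(3,4)$, $(1,1,2)$ and $(-1,-1,0,0)$, with weights $1,1,0,0$. The column lengths are $(6,4,2,2)$, so the Jordan type is $(4,4,2,2,1,1)$. The representation of $Sp_2\times O_2\times O_2$ is $\C^2\boxtimes\C^2\boxtimes1$.
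\end{example}

\begin{proposition}\label{injC}
The map $\lambda\mapsto(O_\lambda,E(\lambda))$ is well defined and injective.
\end{proposition}
\begin{proof}
\emph{Rows.} If $a\in C_r$ and $r'<r$, then $C_{r'}$ contains $a-1$ or $a$. This is clear if $a\le0$, or if $a$ lies in the tail of $C_{r'}$. Otherwise $a$ is a part that was left over when $C_{r'}$ was completed, and the claim follows from the greedy choice. Thus the sets $-C_r$ satisfy \eqref{array}, and the rows are defined. Infinite rows have only negative entries, so $\bar a=0$ along them.

Put $g_r=p_i-1+2n_r$ for $r\in\{2i-1,2i\}$. Then
\begin{equation}\label{gr}
\bar a+g_r=a+2\#\{b\in C_r\mid b>a\}\qquad(a\in C_r).
\end{equation}
Apply this to two very negative joined entries of $C_\ell$ and $C_{\ell+1}$. It shows that there are $\lceil(g_\ell-g_{\ell+1})/2\rceil$ rows of length $\ell$.

\emph{Rows of weight zero.} The $p_i$ are weakly decreasing. By maximality, $p_i+1$ occurs at most once in $\lambda^{(i)}$, and $k_i+1$ does not occur. So $p_i+1,\dots,k_i$ go alternately into $C_{2i-1}$ and $C_{2i}$, and no other parts $\le k_i+1$ are moved into these two columns. Hence each $C_r$ with $r\le2i-1$ meets $\{a-1,a\}$ for every $a\le k_i$. This means that $\bar a=0$ for all entries $a\le k_i$ of such a column. There are two cases.

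If $\tau_i=1$, then $k_i\in C_{2i-1}$, while $k_i,k_i+1\notin C_{2i}$. So $k_i$ ends a row of length $2i-1$ and weight zero.

If $\tau_i=0$, then $k_i-1\in C_{2i-1}$. Every larger entry $a$ of this column is at least $k_i+2$, so it has $\bar a\ge1$. Only these larger entries can end rows of length $2i-1$. Hence all weights are nonnegative. Suppose moreover that $i>1$ and $p_{i-1}\not\equiv p_i\pmod 2$. Then $k_i\in C_{2i-2}$ by parity, while $k_i,k_i+1\notin C_{2i-1}$. So $k_i$ ends a row of length $2i-2$ and weight zero.

\emph{The rule is well defined.} There are $\sigma_i$ rows of length $2i-1$, and $m_{2i-1}=2(\sigma_i-\tau_i)$. By the first case, $m_{2i-1}\ge0$ and $\kappa^{2i-1}$ has at most $m_{2i-1}/2$ parts. Next, $m_{2i}=g_{2i}-g_{2i+1}+\tau_i+\tau_{i+1}$. When $g_{2i}-g_{2i+1}$ is odd and $\tau_{i+1}=0$, the second case supplies a row of length $2i$ and weight zero. So in all cases
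\begin{equation}\label{parts}
2\cdot\#\{\text{parts of }\kappa^{2i}\}\le m_{2i}-\tau_i .
\end{equation}
Since also $\sum c_r=2n$, the rule defines an orbit and an irreducible representation.

\emph{Injectivity.} The pair $(O_\lambda,E(\lambda))$ determines the $c_r$ and the $\kappa^\ell$. If $\kappa^{2i}$ has $m_{2i}/2$ parts, then $\tau_i=0$ by \eqref{parts}. Otherwise the pair determines the parity of $\sigma_1+\dots+\sigma_i$. As $\sigma_i=m_{2i-1}/2+\tau_i$, we recover the $\tau_i$ one at a time. From them we get the $g_r$, the number of rows of each finite length, and the sums of $\bar a$ along these rows.

Now keep only the top $N$ rows and the first $h$ columns, for $N,h\gg0$, and change signs. The result is an array, whose pairs $(\ell,u)$ are known by \eqref{gr}. Lemma \ref{invert}(2) recovers the array, and with it the positive parts of $\lambda$.
\end{proof}

For $a\in C_r$ with $r\in\{2i-1,2i\}$, put $\hat a=\bar a+(-1)^r$ if $\tau_i=0$ and $a>k_i$, and put $\hat a=\bar a$ otherwise. By the proof above, $\hat a$ is nonnegative and weakly increasing in $a$. Let $\eta^r$ be the partition formed by the nonzero $\hat a$ for $a\in C_r$; it has at most $n_r$ parts.

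Since $k_i+1\notin C_{2i}$, joined entries of $C_{2i-1}$ and $C_{2i}$ lie on the same side of $k_i+\frac12$. So the weight of a row is the sum of its $\hat a$. Let $\eta^{r,\ell}$ consist of the parts of $\eta^r$ that lie in rows of length $\ell$. As rows do not cross,
\begin{equation}\label{eta}
\eta^r=\bigcup_{\ell\ge r}\eta^{r,\ell},\qquad\kappa^\ell=\sum_{r\le\ell}\eta^{r,\ell}.
\end{equation}

\subsection{Theta lifts in $K$-theory}

Let $V$ and $U$ carry forms of opposite types, with $\dim V\ge\dim U$. Put $\mathbb W=\Hom(V,U)$. It maps to $\g(V)$ by $\varphi\mapsto\varphi^*\varphi$ and to $\g(U)$ by $\varphi\mapsto\varphi\varphi^*$. By the first fundamental theorem, $\C[\mathbb W]^{G(U)}$ is a quotient of $\C[\g(V)]$, and likewise with $U$ and $V$ exchanged. So a virtual representation $Q$ of $G(V)\times G(U)$ defines a map
\[ \Theta_Q:K(U)\to K(V),\qquad\Theta_Q(F)=\bigl(Q\otimes\C[\mathbb W]\otimes^L_{\C[\g(U)]}F\bigr)^{G(U)}. \]
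We write $\Theta_\eta$ when $Q=\Sch_\eta(V-U)$, computed in the representation ring. Part (1) below is the column construction of Kraft and Procesi \cite{KP}; for its effect on isotropy representations, compare \cite{LM}.

\begin{lemma}\label{theta}
\begin{enumerate}
\item Let $O\subset\g(V)$ and $O'\subset\g(U)$ have column lengths $(c_1,c_2,\dots)$ and $(c_2,c_3,\dots)$. If $F$ is supported on $\overline{O'}$, then $\Theta_Q(F)$ is supported on $\overline O$. Its fibre at $x\in O$ is $Q\otimes F|_{x'}$, where we identify $U$ with $V/\ker x$, and $x'$ is the induced operator.
\item Let $U',V'$ be obtained from $U,V$ by splitting off $m$ hyperbolic planes, with torus $T_m$. Let $\phi$ be a virtual character of $T_m$ and let $F'\in K(U')$. If $F=\Ind_{T_m\times G(U')}^{G(U)}(\phi\otimes F')$ as virtual modules, then
\[ \Theta_\eta(F)=\Ind_{T_m\times G(V')}^{G(V)}(\phi\otimes\Theta_\eta(F')). \]
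\end{enumerate}
\end{lemma}
\begin{proof}
(1) The rank of $(\varphi^*\varphi)^{j+1}$ is at most that of $(\varphi\varphi^*)^j$, with equality if $\varphi$ is surjective. This gives the support. On the surjective maps, $\varphi\mapsto\varphi\varphi^*$ is smooth, and $\varphi\mapsto\varphi^*\varphi$ is a principal $G(U)$-bundle over the locus of rank $\dim U$. This locus contains $O$, which gives the fibre.

(2) Let $Q=\Sch_\eta(V-U)$, and let $E$ be an irreducible $G(V)$-module. For each constituent $Q_0$ of $Q$, the module $(E^*\otimes Q_0\otimes\C[\mathbb W])^{G(V)}$ is graded and finitely generated over $\C[\g(U)]$. So it has a finite equivariant free resolution. Let $\Pi$ be the virtual $G(U)$-module formed by the generators of these resolutions, with their signs and multiplicities. The multiplicity of $E$ in $\Theta_\eta(F)$ is
\[ \dim(\Pi\otimes F)^{G(U)}=\dim(\Pi\otimes\phi\otimes F')^{T_m\times G(U')}. \]
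Choose a generic $s\in\operatorname{Lie}T_m$, and let $F'_s$ be the translate of $F'$ to $s+\g(U')\subset\g(U)$. The same resolutions show that the right side is the multiplicity of $E$ in
\[ \bigl(\phi\otimes Q\otimes\C[\mathbb W]\otimes^L_{\C[\g(U)]}F'_s\bigr)^{T_m\times G(U')}. \]
Now $\varphi\varphi^*\in s+\g(U')$ says two things. The map $\varphi^*$ embeds $(U')^\perp$, with the form $(s\,\cdot,\cdot)$, isometrically in $V$; and it maps $U'$ into the orthogonal complement of the image. These equations cut out $G(V)\times^{G(V')}\Hom(V',U')$ transversally. Finally, $Q$ restricts to $\Sch_\eta(V'-U')$, with the diagonal $T_m$ acting trivially. The formula follows.
\end{proof}

\subsection{Orbits with two columns}

Let $c\ge d\ge0$ have the same parity. Let $U$ be orthogonal of dimension $d$, and $V$ symplectic of dimension $c+d$. For partitions $\eta,\zeta$, put
\[ Y(\sigma)=\Theta_\eta(\Sch_\zeta(U)\otimes{\det}^\sigma),\qquad Y^\pm=Y(0)\pm Y(1), \]
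where representations of $G(U)$ are regarded as sheaves at the origin. For $f\in\{1,\,1\pm z,\,1-z^2\}$, put
\[ D^f_m=\prod_{i<j\le m}(1-z_i/z_j)(1-z_iz_j)\prod_{i\le m}f(z_i). \]
Suppose $\eta$ has at most $m$ parts. We write $\langle\eta\rangle^f_m$ for any class $[\chi D^f_m]$ in which $\chi$ has all its exponents in $P(\eta)$ and contains $z^\eta$ with coefficient $1$. For empty $\eta,\zeta$, the next formulas have the shape of the character formulas for unipotent representations \cite{BV,W}.

\begin{lemma}\label{formulas}
Whenever the right sides are defined, we have
\begin{align*}
Y^+&=\langle\eta\rangle^{1+z}_{(c+1)/2}\,\langle\zeta\rangle^{1-z}_{(d-1)/2}&&(d\text{ odd}),\\
Y^+&=\langle\eta\rangle^{1-z^2}_{c/2}\,\langle\zeta\rangle^{1}_{d/2},\qquad Y^-=\langle\eta\rangle^{1}_{c/2+1}\,\langle\zeta\rangle^{1-z^2}_{d/2-1}&&(d>0\text{ even}),\\
Y^+&=2\langle\eta\rangle^{1-z^2}_{c/2}&&(d=0,\ \zeta=\emptyset).
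\end{align*}
\end{lemma}
\begin{proof}
Weyl's integration formulas, including the one for the second component of $O_{2m+2}$, give $1=[D_m^{1-z^2}]$ for $Sp_{2m}$, and
\begin{align*}
1+\det&=\Ind_{T_m}^{O_{2m}}D^1_m\qquad(m>0),\\
1+\det&=\Ind_{T_m\times O_1}^{O_{2m+1}}\bigl(D^{1-z}_m\otimes(1+\det)\bigr),\\
1-\det&=\Ind_{T_m\times O_2}^{O_{2m+2}}\bigl(D^{1-z^2}_m\otimes(1-\det)\bigr).
\end{align*}

We also need the lifts $\Theta_\emptyset$ to $Sp_{2m}$ of $1+\det$ on $O_1$ and of $1-\det$ on $O_2$. Their graded characters at $g\in T_m$ are
\[ \frac1{\det(1-qg)}\qquad\text{and}\qquad\frac{1+q^2}{\det(1-q^2g^2)}. \]
(The second is the trace of $g$ times a reflection on the Koszul complex of $\mathbb W\to\mathfrak o_2$.) Every graded class is a $\Z[q^{\pm1}]$-combination of graded lifts of the $y^\beta$; see \cite[\S1]{B}. So, by the fixed point formula, a graded lift of $[\phi]$ has character $\sum_{w}w(\phi)/\prod_\alpha(1-z^\alpha)$ at $q=1$, with $\alpha$ running over all roots. This function determines $[\phi]$.

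For $\phi=D^1_m$, the function is $2/\det(1-g^2)$, by Weyl's denominator formula. For $\phi=D^{1+z}_m$, it is $1/\det(1-g)$ times $\sum_I(-1)^{|I|}\chi(G/B,\cO(-\sum_{i\in I}\epsilon_i))$, and this sum is $1$ as in Lemma \ref{upper}. So the two lifts are $[D_m^{1+z}]$ and $[D^1_m]$.

Now apply Lemma \ref{theta}(2) with $\dim U'=0,1,2$. The factor $\Sch_\eta$ contributes the Schur function of the alphabet $\{z_i^{\pm1}\}$ with $\emptyset$, $\{1\}$ or $\{1,-1\}$ subtracted. The factor $\Sch_\zeta$ contributes the one with the same set added. These have the properties required of $\chi$.
\end{proof}

\begin{lemma}\label{leading}
Let $f$ have degree $e$ and leading coefficient $\varepsilon$, and put $2\delta=(2m-2+e,\dots,2+e,e)$. Then $\langle\eta\rangle_m^f\in K_{\le\eta+2\delta}$. Suppose that $\eta$ has at most $j\le m$ parts and $\delta_1,\dots,\delta_j>0$. Let $A$ consist of the first $j$ coordinates of $\eta+2\delta$. Then
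\[ \langle\eta\rangle^f_m=\varepsilon^jy^A[D^f_{m-j}]+(\text{terms $y^\beta$ with $\beta$ dominant and }(\beta_1,\dots,\beta_j)<A). \]
\end{lemma}
\begin{proof}
Each exponent of $\chi D^f_m$ has the form $\xi+\gamma+\delta$, with $\xi\in P(\eta)$ and $\gamma\in P(\delta)$. This gives the first claim. Let $w\in W$ make the exponent dominant. The first $j$ coordinates of $w\xi,w\gamma,w\delta$ are lexicographically at most those of $\eta,\delta,\delta$. If their sum is $A$, then equality holds in all three. In that case $w$ fixes the first $j$ coordinates and $\xi=\eta$, and the term of $D_m^f$ comes from its lexicographically top part in $z_1,\dots,z_j$. That part is $\varepsilon^jz_1^{2\delta_1}\cdots z_j^{2\delta_j}D^f_{m-j}$.
\end{proof}

\begin{proposition}\label{block}
Take $(c,d,\eta,\zeta)=(c_{2i-1},c_{2i},\eta^{2i-1},\eta^{2i})$, and let $B_i=\lambda^{(i)}\setminus\lambda^{(i+1)}$. Then $Y^+$ or $Y(\sigma_i)$ lies in $K_{\le B_i}$.
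\end{proposition}
\begin{proof}
Write $p=p_i$, $j=n_{2i-1}$ and $j'=n_{2i}$. In each formula of Lemma \ref{formulas}, $2\delta$ is $(c,c-2,\dots)$ for the first factor and $(d-2,d-4,\dots)$ for the second.

Suppose $\tau_i=1$. For the two factors of $Y^+$, the bounds of Lemma \ref{leading} list the positive entries of $C_{2i-1}$ and the nonnegative entries of $C_{2i}$. Together these form $B_i$, so $Y^+\in K_{\le B_i}$.

Suppose $\tau_i=0$. Put $A=\eta+(c,\dots,p+2)$ and $A'=\zeta+(d-2,\dots,p)$, of lengths $j$ and $j'$. These list the parts moved into $C_{2i-1}$ and $C_{2i}$, except that $p+1,\dots,k_i$ have changed columns. So $B_i=A\cup A'\cup\Gamma_p$, and all entries of $A\cup A'$ exceed $p$. If $p=0$, we again get $Y^+\in K_{\le B_i}$.

Let $p>0$. Use a subscript $0$ for the classes with $c=d=p$ and $\eta=\zeta=\emptyset$. Regard all classes as polynomials in the $y_a$ with $a>p$, over the ring $\Z[y_0,\dots,y_p]$. Write $\equiv$ for equality modulo monomials in these variables that are lexicographically smaller than $y^{A\cup A'}$. We claim that
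\begin{equation}\label{claim}
Y(\sigma_i)\equiv\pm\,y^{A\cup A'}\,Y_0(0).
\end{equation}

If $p$ is even, Lemmas \ref{formulas} and \ref{leading} give
\[ Y^+\equiv(-1)^jy^{A\cup A'}Y_0^+,\qquad Y^-\equiv(-1)^{j'}y^{A\cup A'}Y_0^- . \]
Since $2Y(\sigma_i)=Y^++(-1)^{j-j'}Y^-$, the claim follows.

If $p$ is odd, the same lemmas give $Y^+\equiv\pm y^{A\cup A'}Y_0^+$. The element $-1\in G(V)$ acts on $Y(\sigma)$ by $(-1)^{|\eta|+|\zeta|+\sigma}$, and on $y^\beta$ by $(-1)^{|\beta|}$, where $|\cdot|$ is the sum of the entries. The entries of $A\cup A'$ add up to $|\eta|+|\zeta|+\sigma_i$ modulo $2$. Separating the two central characters proves \eqref{claim}.

It remains to bound $Y_0(0)$. Let $O$ have Jordan type $(2^p)$. By \cite[Theorem 5.3]{KP}, the scheme $\{\varphi\varphi^*=0\}$ is a reduced complete intersection, with quotient $\overline O$. So $Y_0(0)=[\cO_{\overline O}]$. The variety $\overline O$ is normal \cite{KP}, and it is resolved by the cotangent bundle of the Lagrangian Grassmannian. Grauert--Riemenschneider vanishing and the Koszul resolution give
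\[ Y_0(0)=\Bigl[\prod_{a<b\le p}(1-z_a/z_b)\Bigr]. \]
The exponents here lie in $P(p-1,p-3,\dots,1-p)$, so $Y_0(0)\in K_{\le\Gamma_p}$. By \eqref{claim}, $Y(\sigma_i)\in K_{\le B_i}$.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem B]
Let $V_r$ have dimension $c_r+c_{r+1}+\cdots$, and let it be symplectic for odd $r$ and orthogonal for even $r$. Let $Y_i$ be the class provided by Proposition \ref{block}. Let $\psi_i$ be the representation $1+\det$ of $G(V_{2i})$ if $Y_i=Y^+$, and ${\det}^{\sigma_i}$ otherwise. Choose $h$ with $\lambda^{(h+1)}=\emptyset$, and start with $F_{2h+1}=1$ on $V_{2h+1}=0$. Define $F_r\in K(V_r)$ by
\[ F_{2i}=\psi_i\otimes\Theta_{\eta^{2i}}(F_{2i+1}),\qquad F_{2i-1}=\Theta_{\eta^{2i-1}}(F_{2i}). \]
The class $F_{2i+1}$ is induced from a virtual character of a maximal torus. Two applications of Lemma \ref{theta}(2) therefore give $F_{2i-1}=Y_i\cdot F_{2i+1}$. Hence $F_1=\prod Y_i\in K_{\le\lambda}$.

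By Lemma \ref{theta}(1), $F_1$ is supported on $\overline{O_\lambda}$. Its fibre on $O_\lambda$ is the actual representation
\[ \bigotimes_r\Sch_{\eta^r}\Bigl(\bigoplus_{\ell\ge r}M_\ell\Bigr)\otimes\bigotimes_i\psi_i . \]
By \eqref{eta}, the first factor contains $\bigotimes_\ell\bigotimes_{r\le\ell}\Sch_{\eta^{r,\ell}}(M_\ell)$. It therefore contains $\bigotimes_\ell\Sch_{\kappa^\ell}(M_\ell)$, and so $\bigotimes_\ell E_{\kappa^\ell}$. Also $\psi_i$ contains $(\det V_{2i})^{\sigma_i}$, and $\det V_{2i}$ restricts to $\bigotimes_{i'\ge i}\det M_{2i'}$. So the fibre contains $E(\lambda)$. Proposition \ref{injC} and Lemma \ref{criterion} complete the proof.
\end{proof}

\end{document}
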